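\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\rp}{\mathbb{R}P^{2}}
\newcommand{\Mt}{\widetilde{M}}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Null-homotopies of lifted braids, and a short proof of the
embedding theorem for the braid groups of covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\colon \Mt\to M$ be a $d$-fold covering of surfaces. A theorem of
Gon\c{c}alves and Guaschi asserts that lifting strings along $p$ embeds
the braid group $B_n(M)$ in $B_{dn}(\Mt)$. We give a short proof, in
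which a null-homotopy of the lifted braid is corrected one string at a
time until it projects to $M$. The argument needs no exact sequences and
has no exceptional cases. It applies to every connected surface and to
every finite covering, regular or not.
\end{abstract}

\section{Introduction}

The theory of braids goes back to Artin~\cite{A} for the plane and to
Zariski~\cite{Z} for other surfaces. We use the description by
configuration spaces given in~\cite{FoN}. Throughout, a \emph{surface} is
a connected, Hausdorff, second countable $2$-manifold, with or without
boundary, and all maps are continuous. For a surface $M$ and $n\in\N$, put
\begin{equation*}
F_n(M)=\{(x_1,\ldots,x_n)\in M^n \mid x_1,\ldots,x_n
\text{ are distinct}\}.
\end{equation*}
Forgetting the order of the points gives an $n!$-fold covering map from
$F_n(M)$ to the space $D_n(M)$ of $n$-element subsets of $M$, and
$B_n(M)=\pi_1(D_n(M))$ is the \emph{braid group of $M$ on $n$ strings}.

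A $d$-fold covering of surfaces $p\colon\Mt\to M$ gives rise to the map
\begin{equation*}
\psi_n\colon D_n(M)\longrightarrow D_{dn}(\Mt),\qquad
\psi_n(A)=p^{-1}(A).
\end{equation*}
The induced homomorphism $\psi_{n\#}$ replaces each string of a braid by
its $d$ lifts. Our purpose is to give a simple proof of the following
result.

\begin{thm}\label{th:covering}
Let $d,n\in\N$. For every $d$-fold covering of surfaces
$p\colon\Mt\to M$, the homomorphism
$\psi_{n\#}\colon B_n(M)\to B_{dn}(\Mt)$ is injective.
\end{thm}

For compact surfaces with finitely many (possibly no) interior punctures,
this is the main theorem of Gon\c{c}alves and
Guaschi~\cite[Theorem~1]{GG}. It shows in particular that $B_n(\rp)$ is a
subgroup of $B_{2n}(\St^2)$, and they used this to determine the finite
subgroups of $B_n(\rp)$ and to prove its linearity. With Maldonado, they
later applied it to embeddings of mapping class groups~\cite{GGM}. We do
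not revisit these applications.

Let us recall how the theorem is proved in~\cite{GG} (we refer to the
arXiv version). The case $n=1$ is obtained from the $5$-Lemma and a group
of $d$ covering transformations, so this step is written for regular
coverings. The pure braid groups of $M$ are then handled inductively, by
comparing their Fadell-Neuwirth exact sequences with those of certain
mixed braid groups of $\Mt$. That comparison does not cover two strings on
$\rp$, which is treated separately by computing the effect of
$\psi_1\colon\rp\to D_2(\St^2)$ on $\pi_2$ and applying the $4$-Lemma.
Finally, coset representatives are used to pass to $B_n(M)$.

Another approach is due to Colin, Hidalgo, Jim\'enez Rolland, Morales and
Quispe~\cite[Corollaries~5 and~5.7]{CHJMQ}. From a Birman-Hilden theorem
for mapping class groups, they deduce injectivity for orientable double
coverings, and for geometrically characteristic coverings with one fibre
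removed. Their surfaces have no boundary, and either have negative Euler
characteristic or are of infinite type.

We work instead with a single null-homotopy of the lifted braid, viewed as
a list of $dn$ maps of a disc into $\Mt$, one for each string. The $d$
strings that lie over a given string of $M$ are listed consecutively. We
go through the list once. On reaching the first map of such a block, we
keep it, and we replace the following $d-1$ maps by the other lifts of its
projection to $M$. Each replacement can be realised by a homotopy, since
it takes place in the complement of the preceding points, and a punctured
surface has trivial $\pi_2$. The very first map is never replaced, so
$\pi_2(\Mt)$ plays no part. This is why $\rp$ needs no special treatment.

As in~\cite{GG}, the basic tool is the fibration of Fadell and
Neuwirth~\cite{FaN}. The device of deforming one map while other maps move
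out of its way is familiar in coincidence theory, see Brooks~\cite{Bro},
and the aim of making a homotopy respect the fibres of $p$ is analogous to
that of Birman and Hilden~\cite{BH} for isotopies. Our contribution is the
correction procedure just described, which takes the place of all four
steps of~\cite{GG}.

In Section~\ref{sec:replace}, we state the classical facts that we need
and justify a single replacement (Lemma~\ref{lem:replace}). In
Section~\ref{sec:embed}, we iterate it (Proposition~\ref{prop:correct})
and deduce Theorem~\ref{th:covering}.

\section{The replacement of one coordinate of a disc of
configurations}\label{sec:replace}

Let $\D$ be the closed $2$-disc, and let $S$ be a surface without
boundary. Besides elementary covering space theory and collars of
boundaries, we use only the following facts.

\begin{enumerate}[(a)]
\item\label{it:fn} For $1\leq k\leq m$, the projection
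$F_m(S)\to F_k(S)$ onto the first $k$ coordinates is a locally trivial
bundle~\cite{FaN}.

\item\label{it:bundle} A locally trivial bundle over $\D$ is
trivial~\cite[\S 11]{St}. Every locally trivial bundle has the homotopy
lifting property for CW pairs~\cite[Proposition~4.48]{H}.

\item\label{it:asph} If $S'$ is the complement in $S$ of a non-empty
finite set, then $\pi_q(S')=0$ for all $q\geq 2$. Indeed, the universal
covering of $S'$ is a non-compact connected $2$-manifold, so its homology
vanishes in degrees $\geq 2$~\cite[Proposition~3.29]{H}, and the Hurewicz
theorem applies.
\end{enumerate}

\begin{lem}\label{lem:replace}
Let $2\leq k\leq m$, and let $f=(f_1,\ldots,f_m)\colon\D\to F_m(S)$ and
$g\colon\D\to S$ be maps. Suppose that $g=f_k$ on $\partial\D$, and that
$g(z)\neq f_j(z)$ for all $z\in\D$ and $j<k$. Then $f$ is homotopic in
$F_m(S)$, relative to $\partial\D$, to a map whose first $k$ coordinates
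are $f_1,\ldots,f_{k-1},g$.
\end{lem}

\begin{proof}
The space
\begin{equation*}
E=\{(z,x)\in\D\times S \mid x\neq f_j(z) \text{ for all } j<k\}
\end{equation*}
is the pull-back of the bundle $F_k(S)\to F_{k-1}(S)$ by
$(f_1,\ldots,f_{k-1})$. By~(\ref{it:fn}) and~(\ref{it:bundle}), it is
isomorphic over $\D$ to $\D\times S'$, where $S'$ is $S$ with $k-1\geq 1$
points removed. The graphs of $f_k$ and $g$ are sections of $E$, so they
correspond to two maps $\D\to S'$ that agree on $\partial\D$. Since
$\pi_2(S')=0$ by~(\ref{it:asph}), these maps are homotopic relative to
$\partial\D$. This gives a homotopy in $F_k(S)$, relative to $\partial\D$,
from $(f_1,\ldots,f_{k-1},f_k)$ to $(f_1,\ldots,f_{k-1},g)$.
By~(\ref{it:fn}) and~(\ref{it:bundle}), it lifts to a homotopy of $f$ in
$F_m(S)$ that is constant on $\partial\D$.
\end{proof}

\section{The injectivity of the lifting homomorphism}\label{sec:embed}

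Let $p\colon\Mt\to M$ be a $d$-fold covering of surfaces. We divide the
indices $1,\ldots,dn$ into the $n$ \emph{blocks} $\{1,\ldots,d\}$,
$\{d+1,\ldots,2d\}$, and so on.

\begin{prop}\label{prop:correct}
Suppose that $M$ has no boundary. Let
$f=(f_1,\ldots,f_{dn})\colon\D\to F_{dn}(\Mt)$ be a map such that the
equalities
\begin{equation}\label{eq:block}
p\circ f_i=p\circ f_j \quad\text{for $i$ and $j$ in the same block}
\end{equation}
hold on $\partial\D$. Then $f$ is homotopic, relative to $\partial\D$, to
a map for which they hold on the whole of $\D$.
\end{prop}

\begin{proof}
We arrange, by induction on $k$, that~\eqref{eq:block} holds on $\D$ for
all $i,j\leq k$. If $k$ is the first index of its block, in particular if
$k=1$, there is no new condition. So assume that $k-1$ and $k$ lie in the
same block, and that~\eqref{eq:block} holds on $\D$ for all $i,j<k$.

Fix $z_0\in\partial\D$. As $\D$ is simply connected, $p\circ f_{k-1}$ has
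a lift $g\colon\D\to\Mt$ with $g(z_0)=f_k(z_0)$. As $\partial\D$ is
connected, uniqueness of lifts gives $g=f_k$ on $\partial\D$. We check
that $g(z)\neq f_j(z)$ for all $z\in\D$ and $j<k$.
\begin{enumerate}[(i)]
\item If $j$ lies in the block of $k$, then $g$ and $f_j$ are both lifts
of $p\circ f_{k-1}$. They differ at $z_0$, so they differ everywhere.

\item If $j$ lies in an earlier block $J$, then the $d$ distinct points
$f_i(z)$, $i\in J$, belong to one fibre of $p$, and hence fill it. The
point $f_{k-1}(z)$ is not among them, so it belongs to a different fibre,
and this is the fibre that contains $g(z)$.
\end{enumerate}
By Lemma~\ref{lem:replace}, we may deform $f$, relative to $\partial\D$,
so that $f_k$ becomes $g$ and $f_1,\ldots,f_{k-1}$ are unchanged.
Then~\eqref{eq:block} holds on $\D$ for all $i,j\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:covering}]
Pushing points inwards along a collar shows that the inclusions
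$D_n(\Int M)\subset D_n(M)$ and $D_{dn}(\Int\Mt)\subset D_{dn}(\Mt)$ are
homotopy equivalences. Since $p^{-1}(\Int M)=\Int\Mt$, we may assume that
$M$ has no boundary.

Let $\beta\in B_n(M)$ satisfy $\psi_{n\#}(\beta)=1$, and represent $\beta$
by a path $(\beta_1,\ldots,\beta_n)$ in $F_n(M)$. List the $d$ lifts of
$\beta_1$ to $\Mt$, then those of $\beta_2$, and so on. This gives a path
$\gamma$ in $F_{dn}(\Mt)$ whose image in $D_{dn}(\Mt)$ represents
$\psi_{n\#}(\beta)$. Since $F_{dn}(\Mt)\to D_{dn}(\Mt)$ is a covering map,
$\gamma$ is a null-homotopic loop. In particular, each $\beta_i$ is a
loop.

Regarding loops as maps of $\partial\D$, extend $\gamma$ to a map
$f\colon\D\to F_{dn}(\Mt)$. By Proposition~\ref{prop:correct}, we may
suppose that~\eqref{eq:block} holds on $\D$. Then for every $z\in\D$, the
$n$ blocks of coordinates of $f(z)$ form $n$ distinct fibres of $p$. Hence
\begin{equation*}
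(p\circ f_d,\; p\circ f_{2d},\;\ldots,\; p\circ f_{nd})
\end{equation*}
maps $\D$ into $F_n(M)$. It extends the loop $(\beta_1,\ldots,\beta_n)$,
so $\beta=1$.
\end{proof}

\begin{rem}
The same argument shows that $\psi_n$ induces an isomorphism on $\pi_q$
for all $q\geq 2$. The case $n=1$ of this statement is one of the
ingredients of the proof in~\cite{GG}. By~(\ref{it:asph}), the proofs of
Lemma~\ref{lem:replace} and Proposition~\ref{prop:correct} remain valid
when $\D$ is a closed ball of any dimension at least $2$. For injectivity,
each coordinate of a map $\St^q\to F_n(M)$ has $d$ lifts because $\St^q$
is simply connected, so the preceding proof applies with a ball of
dimension $q+1$. For surjectivity, represent a class in
$\pi_q(D_{dn}(\Mt))$ by a map of the $q$-ball into $F_{dn}(\Mt)$ that
sends the boundary to the base configuration, listed fibre by fibre.
After applying Proposition~\ref{prop:correct} to this map $f$, the map
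$(p\circ f_d,\ldots,p\circ f_{nd})$ represents a preimage of the class.
\end{rem}

\end{document}
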